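\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cK}{\mathcal K_\Gamma}
\newcommand{\SA}{\mathsf{SA}}
\newcommand{\bL}{\mathscr L}
\newcommand{\one}{\mathbf 1}
\newcommand{\APS}{\mathrm{APS}}
\newcommand{\aAPS}{\mathrm{aAPS}}
\newcommand{\Tr}{\operatorname{Tr}_\Gamma}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ran}{ran}
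\DeclareMathOperator{\sfl}{sf}
\DeclareMathOperator{\Sf}{Sf}
\DeclareMathOperator{\dist}{dist}

\title{Fredholmness of the Lorentzian Dirac operator\\ without compactness in space or time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $M=I\times\Sigma$ be a spin spacetime whose Cauchy hypersurface is a Galois covering with group $\Gamma$. Damaschke proved that the Dirac operator is $\Gamma$-Fredholm under Atiyah--Patodi--Singer (APS) boundary conditions if $I$ and $\Sigma/\Gamma$ are compact and the metric is smooth. We remove both compactness assumptions and ask only for one integrable time derivative of the metric. In this class, $\Gamma$-Fredholmness for all spectral cuts holds if and only if the hypersurface Dirac operator has $\Gamma$-compact resolvent, and the $\Gamma$-index is then given by the spectral flow. This covers bounded geometry with quotients of finite volume, as well as long-range behaviour at timelike infinity. An example shows that absolute continuity in time cannot be replaced by bounded variation together with H\"older continuity of every exponent below one. With no assumption on the resolvent, we prove the index theorem in the $K$-theory of the equivariant Roe algebra.
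\end{abstract}

{\small\tableofcontents}

\section{Introduction}

This paper is concerned with the Dirac operator $D$ of a globally hyperbolic spacetime under APS boundary conditions. Although $D$ is not elliptic, B\"ar and Strohmaier \cite{BS1} showed that it is Fredholm on compact spacetimes with spacelike boundary, and they computed its index. Damaschke \cite[Theorem 1.2]{D1} proved $\Gamma$-Fredholmness when the time interval is compact and the Cauchy hypersurface is a Galois covering of a closed manifold. Both proofs describe the wave evolution operator as a Fourier integral operator. We replace that step by a commutator argument in Hilbert space, which needs much weaker hypotheses.

Several extensions of these theorems are known. In the setting of \cite{D1}, twisting bundles and arbitrary spectral cuts are treated in \cite{D2}, and Damaschke and Vertman \cite{DV} computed the $\Gamma$-index. Braverman \cite{Br} considered strongly Callias operators. There are also a local index theorem, which includes non-self-adjoint hypersurface operators \cite{BS2}, and an equivariant index theorem \cite{IR}. For infinite time and compact $\Sigma$, Shen and Wrochna \cite{SW} proved the index theorem for smooth metrics which become static at a short-range rate $|t|^{-\delta}$, $\delta>1$, with symbol estimates on all derivatives. Amar \cite{Am} treated exponentially decaying perturbations of stationary spacetimes, again with compact $\Sigma$. On the abstract side, van den Dungen and Ronge \cite{DR} identified the index of $\partial_t-iH_t$ with the spectral flow of a strongly $C^1$ family $H_t$. They have to assume Fredholmness, and they show by an example that it can fail.

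We work in the following setting. Let $(\Sigma,h)$ be a complete connected Riemannian spin manifold of dimension $n\ge1$ and $E\to\Sigma$ a Hermitian bundle with metric connection $\nabla^E$, both of bounded curvature. A countable group $\Gamma$, possibly trivial, acts freely and properly on $\Sigma$ and preserves these structures. Let $I\subset\R$ be a closed interval with ends $-\infty\le t_-<t_+\le\infty$. On $M=I\times\Sigma$ we consider $\Gamma$-invariant metrics and connections
\[
g=-N_t^2\,dt^2+g_t,\qquad dt\otimes\partial_t+\nabla^E+\omega_t .
\]
They are \emph{admissible} if $N_t$ and $g_t$ are uniformly positive, the data are absolutely continuous in $t$, and
\begin{equation}\label{adm}
\int_I\|\partial_tN_t\|_{C^1_b}+\|\partial_tg_t\|_{C^1_b}+\|\partial_t\omega_t\|_{C^0_b}\,dt<\infty ;
\end{equation}
see Definition \ref{defadm}. Let $A_t$ be the twisted Dirac operator of the slice $\{t\}\times\Sigma$, and $A_\pm$ its limits at $t_\pm$. We write $D$ for the Dirac operator of $M$, restricted to positive chirality if $n$ is odd. The boundary conditions $\APS(a_-,a_+)$ and their complements $\aAPS(a_-,a_+)$ cut the spectrum at $a_\pm\in\R$. At a finite end they are the usual ones. At an infinite end they refer to the asymptotic energy, see Section \ref{secbc}. The cuts are omitted from the notation when $a_\pm=0$.

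\begin{theo}\label{main1}
For an admissible spacetime the following are equivalent.
\begin{itemize}
\item[(i)] The twisted Dirac operator of $(\Sigma,h)$ has $\Gamma$-compact resolvent.
\item[(ii)] $D_{\APS(a_-,a_+)}$ is $\Gamma$-Fredholm for all $a_\pm\in\R$.
\item[(iii)] $D_{\aAPS(a_-,a_+)}$ is $\Gamma$-Fredholm for all $a_\pm\in\R$.
\end{itemize}
If they hold, then
\begin{equation}\label{indexformula}
\ind_\Gamma D_{\APS}=-\ind_\Gamma D_{\aAPS}=\sfl_\Gamma(A)-\dim_\Gamma\ker A_+ .
\end{equation}
Condition (i) holds whenever $h$ has positive injectivity radius and $\Sigma/\Gamma$ has finite volume.
\end{theo}

Negative chirality is obtained by replacing $A_t$ with $-A_t$. Smooth data are admissible if $I$ and $\Sigma/\Gamma$ are compact, so the theorem contains \cite[Theorem 1.2]{D1}. It also applies to non-uniform lattices acting on hyperbolic space. For trivial $\Gamma$ it gives Fredholm operators over certain cusped manifolds, without a Callias potential (Remark \ref{cusps}). For compact $\Sigma$ it lowers the decay rate $\delta>1$ of \cite{SW} to $\delta>0$; even time derivatives of size $|t|^{-1}(\log|t|)^{-2}$ are allowed. For closed quotients we deduce that the formula of \cite{DV} persists.

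\begin{cor}\label{main2}
Let $M$ be admissible, $n$ odd, $\Sigma/\Gamma$ closed, and suppose that the limits $(g_\pm,\omega_\pm)$ at $t_\pm$ are smooth. Let $M'=[0,1]\times\Sigma$ carry lapse $1$ and any smooth $\Gamma$-invariant path from $(g_-,\omega_-)$ to $(g_+,\omega_+)$ which is constant near both ends. With the orientation conventions of \cite{DV},
\[
\ind_\Gamma D_{\APS}=\int_{M'/\Gamma}\widehat A\wedge\operatorname{ch}(E)-\frac{\dim_\Gamma\ker A_-+\dim_\Gamma\ker A_++\eta_\Gamma(A_-)-\eta_\Gamma(A_+)}2 .
\]
\end{cor}

The second result shows that absolute continuity in time is needed.

\begin{theo}\label{main3}
There is a family $g_t$, $t\in[-1,7]$, of translation invariant metrics on $\R^3$ which is constant near both ends, of bounded variation, and H\"older continuous of every exponent $\alpha<1$, with the following property. The Cauchy problem for the Dirac operator of $-dt^2+g_t$ is well posed, but neither $D_{\APS}$ nor $D_{\aAPS}$ is $\Gamma$-Fredholm for $\Gamma=(2\pi\Z)^3$. The corresponding operators over the torus $\R^3/\Gamma$ are not Fredholm.
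\end{theo}

If condition (i) fails, there is still an index in the $K$-theory of the equivariant Roe algebra $C^*(\Sigma)^\Gamma$. For compact $\Sigma/\Gamma$ this group is $K_0(C^*_r\Gamma)$. The notation in the last result is explained in Section \ref{secK}.

\begin{theo}\label{main4}
Let $M$ be any admissible spacetime, with boundary conditions given by spectral sections $\Pi_\pm$ of $A_\pm$. Then $D$ has an index class, and
\[
\Ind(D;\Pi_-,\Pi_+)=\Sf(A;\Pi_-,\Pi_+)\in K_0\big(C^*(\Sigma)^\Gamma\big).
\]
If $A_\pm$ are invertible and $\Pi_\pm$ are their positive spectral projections, the image of this class in $K_0(D^*(\Sigma)^\Gamma)$ is the difference $\rho(A_+)-\rho(A_-)$ of rho classes.
\end{theo}

The last assertion is a Lorentzian counterpart of the delocalised APS theorem of Piazza and Schick \cite{PS}. We do not claim a local index formula for non-compact $\Sigma/\Gamma$.

The main new step is Theorem \ref{key}. It says that the evolution operator of a self-adjoint family with fixed domain and integrable derivative preserves the splitting into positive and negative energies, modulo any ideal which contains the resolvents. In particular it gives a general condition under which the Fredholm hypothesis of \cite{DR} holds. For smooth metrics on compact $\Sigma$, statements of this kind were proved microlocally in \cite{BS1,SW}. Several ideas in our argument are borrowed. The reduction to a block of the evolution operator is from \cite{BS1}, and its formulation through evolved operators and pairs of projections is from \cite{DR}. Correcting a spectral projection by the solution of a commutator equation is the basic device of adiabatic theory \cite{ASY}; G\'erard and Stoskopf \cite{GS} use a pseudodifferential version of it for Hadamard states. The asymptotic energy comes from scattering theory \cite{DG}.

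Section \ref{secgeo} brings $D$ into Hamiltonian form. Section \ref{seccauchy} treats the Cauchy problem and the boundary conditions, and Section \ref{secevol} contains the commutator argument. Section \ref{secgalois} recalls the von Neumann algebraic tools. Theorem \ref{main1} and Corollary \ref{main2} are proved in Section \ref{secfred}, Theorem \ref{main3} in Section \ref{secsharp}, and Theorem \ref{main4} in Section \ref{secK}. The appendix constructs the evolution operator.

\section{Geometric setup \& the Dirac operator}\label{secgeo}

\subsection{Admissible spacetimes}

Put $\bar I=[t_-,t_+]\subset[-\infty,\infty]$ and fix $t_0\in I$. A path $x$ in a Banach space is called \emph{regular} if $x_t-x_s=\int_s^t\dot x_r\,dr$ with $\dot x$ Bochner integrable on $I$. It then extends continuously to $\bar I$. The image of a regular path under a $C^1$ map, defined near the compact set $x(\bar I)$, is regular, and the chain rule holds almost everywhere.

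We write $C^k_b$ for the sections over $\Sigma$ whose covariant derivatives up to order $k$ are continuous and bounded with respect to $h$.

\begin{defi}\label{defadm}
Let $N_t$, $g_t$, $\omega_t$ be $\Gamma$-invariant functions, metrics, and one-forms with values in the skew-Hermitian endomorphisms of $E$. They are \emph{admissible} if $t\mapsto(N_t,g_t,\omega_t)$ is a regular path in $C^1_b\oplus C^1_b\oplus C^0_b$, and $N_t\ge c$, $g_t\ge ch$ for some $c>0$.
\end{defi}

Let $\cH$ be the space of $L^2$-sections of the spinor bundle of $(\Sigma,h)$ twisted by $E$. Denote the connection by $\nabla$ and Clifford multiplication by $\mathbf c$. Inner products are linear in the first entry. Let $W$ be the completion of $C_c^\infty$ in the norm $(\|u\|^2+\|\nabla u\|^2)^{1/2}$, and let $\SA$ be the set of self-adjoint operators in $\cH$ with domain $W$. It is open in the real Banach space of symmetric elements of $\bL(W,\cH)$. The twisted Dirac operator $A_h$ of $h$ lies in $\SA$, by completeness, the Lichnerowicz formula and the curvature bounds.

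\subsection{The Dirac operator along the slices}

An invertible $\tau\in C^1_b(\operatorname{End}T\Sigma)$ is an isometry from $h$ to the metric $g_\tau=h(\tau^{-1}\cdot,\tau^{-1}\cdot)$, and it identifies their spinor bundles. Put $\kappa=d\mathrm{vol}_{g_\tau}/d\mathrm{vol}_h$, and let $\vartheta$ be the spinorial lift of the $\mathfrak{so}(T\Sigma,h)$-valued one-form $\tau^{-1}\nabla^{g_\tau}\tau-\nabla^h$. Transported unitarily to $\cH$, the Dirac operator of $(g_\tau,\nabla^E+\omega)$ is the symmetric operator
\[
A(\tau,\omega)=\kappa^{1/2}\sum_j\mathbf c(e_j)(\nabla+\vartheta+\omega)_{\tau e_j}\,\kappa^{-1/2},
\]
where $(e_j)$ is an $h$-orthonormal frame. As in \cite{BGM}, we identify the slices by solving
\[
\dot\tau_t=-\tfrac12g_t^{-1}\dot g_t\,\tau_t,\qquad \tau_{t_0}=(h^{-1}g_{t_0})^{-1/2}.
\]
This is a linear equation with integrable coefficient in the Banach algebra $C^1_b(\operatorname{End}T\Sigma)$. Hence $\tau$ is regular and invertible on $\bar I$, and $g_{\tau_t}=g_t$. Set
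\[
A_t=A(\tau_t,\omega_t),\qquad H_t=N_t^{1/2}A_tN_t^{1/2}.
\]
For smooth data the Dirac operator of $M$ takes the standard form
\begin{equation}\label{hamform}
\beta N^{-1}\kappa^{-1/2}(\partial_t-iH_t)\kappa^{1/2},
\end{equation}
where $\beta$ is Clifford multiplication by the past-directed unit normal; see \cite{BGM,vdD} and the introduction of \cite{DR}. The conjugation by $\kappa^{1/2}$ accounts for the mean curvature, and the symmetric placement of $N$ for the acceleration of the normal. For non-smooth data we take \eqref{hamform} as the definition. Its outer factors are $\Gamma$-invariant bundle maps which are uniformly bounded, as are their inverses. We drop them and write
\[
D=\partial_t-iH_t .
\]

\begin{lem}\label{selfadj}
The operators $N_t^{s/2}A_tN_t^{s/2}$, $(s,t)\in[0,1]\times\bar I$, form a continuous family in $\SA$. The path $H$ is regular in $\bL(W,\cH)$.
\end{lem}

\begin{proof}
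Consider $L=N^{1/2}A(\tau,\omega)N^{1/2}$ on the open subset of $C^1_b\oplus C^1_b\oplus C^0_b$ where $\inf N>0$ and $\tau$ is invertible. It has the form $\gamma^j\nabla_j+L_0$, and $\gamma\in C^1_b$, $L_0\in C^0_b$ depend smoothly on $(N,\tau,\omega)$. So $L\in\bL(W,\cH)$ does as well. This gives continuity and regularity.

The $\gamma^j$ are skew-Hermitian and $\gamma^j\gamma^k=-G^{jk}+\Omega^{jk}$, where $G=N^2g_\tau^{-1}$ and $\Omega\in C^1_b$ is antisymmetric in $j,k$. For $u\in C^\infty_c$, integration by parts gives
\[
\|\gamma^j\nabla_ju\|^2=\int G^{jk}\langle\nabla_ku,\nabla_ju\rangle+\int\big\langle(\nabla_j\Omega^{jk})\nabla_ku+\Omega^{jk}\nabla_j\nabla_ku,\,u\big\rangle .
\]
By antisymmetry, $\Omega^{jk}\nabla_j\nabla_k$ is a bounded curvature term. Since $L$ is symmetric, we obtain $\|u\|_W\le C\|(L\pm i)u\|$, with $C$ locally uniform in $(N,\tau,\omega)$. Each triple $(N_t^s,\tau_t,\omega_t)$ can be joined by a path to $(1,\mathrm{id},0)$, where $L\pm i=A_h\pm i$ is invertible. By the method of continuity, $L\pm i\colon W\to\cH$ is invertible along the path.
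\end{proof}

\section{Well-posedness of the Cauchy problem}\label{seccauchy}

Apart from the definition \eqref{boundaryop}, this section and the next use only the following: $W$ is a Hilbert space, densely and continuously embedded in a separable Hilbert space $\cH$, and $H\colon\bar I\to\SA$ is regular in $\bL(W,\cH)$.

\subsection{Finite energy solutions}

The following statement is of a type going back to Kato \cite{Ka}. A proof is included in the appendix.

\begin{prop}\label{evolution}
There is a strongly continuous family of unitaries $Q(t,s)$, $t,s\in I$, with $Q(t,t)=1$ and $Q(t,r)Q(r,s)=Q(t,s)$, such that:
\begin{itemize}
\item[(a)] it restricts to a strongly continuous, uniformly bounded family on $W$;
\item[(b)] $\partial_tQ(t,s)v=iH_tQ(t,s)v$ and $\partial_sQ(t,s)v=-iQ(t,s)H_sv$ for $v\in W$.
\end{itemize}
It commutes with every unitary that commutes with all $H_t$.
\end{prop}

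We abbreviate $Q_t=Q(t,t_0)$, and put $\hat u_t=Q_t^*u_t$ for vectors and $\hat Y_t=Q_t^*Y_tQ_t$ for operators. Let
\[
\cY=L^2\big(I,(1+t^2)dt;\cH\big)\subset L^1(I;\cH),\qquad FE=\{u\in C^0(I,\cH)\mid Du\in\cY\},
\]
where $Du$ is a distribution with values in the dual of $W$. For compact $I$ these are the spaces $L^2_\Gamma$ and $FE^0_\Gamma$ of \cite{D1}.

\begin{prop}\label{cauchy}
The map $u\mapsto(u_{t_0},Du)$ is a bijection $FE\to\cH\oplus\cY$. The limits $\hat u_\pm=\lim_{t\to t_\pm}\hat u_t$ exist, and
\begin{equation}\label{duhamel}
\hat u_+=\hat u_-+S(Du),\qquad Sf:=\int_IQ_t^*f_t\,dt .
\end{equation}
\end{prop}

\begin{proof}
If $Du=f$, then $u$ is locally absolutely continuous in the dual of $W$. For $v\in W$, the function $Q_tv$ is continuous in $W$ and $C^1$ in $\cH$. Hence $\langle u_t,Q_tv\rangle$ is locally absolutely continuous with derivative $\langle f_t,Q_tv\rangle$. This means $\hat u_t=u_{t_0}+\int_{t_0}^tQ_r^*f_r\,dr$. Conversely, by the second equation in (b), this formula defines a solution for any data.
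\end{proof}

We use this bijection to make $FE$ a Hilbert space. In the geometric setting it is a Hilbert $\Gamma$-module.

We shall need a product rule. Let $u_t=Q_tu$ and $v_t=Q_tv$ with $u,v\in W$. Let $Y_t$ be either $H_t$ or a regular path in $\bL(\cH)$. The increment of $\langle Y_tu_t,v_t\rangle$ between $s$ and $t$ equals
\[
\langle(Y_t-Y_s)u_t,v_t\rangle+\langle u_t-u_s,Y_s^*v_t\rangle+\langle Y_su_s,v_t-v_s\rangle .
\]
So this function is locally absolutely continuous, and almost everywhere
\begin{equation}\label{product}
\tfrac d{dt}\langle Y_tu_t,v_t\rangle=\langle(\dot Y_t-i[H_t,Y_t])u_t,v_t\rangle .
\end{equation}
Here $[H,Y]$ denotes the form $\langle Yu,Hv\rangle-\langle Hu,Y^*v\rangle$ on $W$.

\subsection{Boundary conditions at finite and infinite times}\label{secbc}

\begin{lem}\label{energy}
The path $\hat H_t=Q_t^*H_tQ_t$ extends to a continuous path $\bar I\to\SA$.
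\end{lem}

\begin{proof}
By \eqref{product} and Proposition \ref{evolution}(a), $\|\hat H_t-\hat H_s\|_{W\to\cH}\le C|\int_s^t\|\dot H_r\|\,dr|$. So $\hat H$ has symmetric limits $\hat H_\pm\in\bL(W,\cH)$. The inverses of $\hat H_t+i$ and $\hat H_t-i$ are uniformly bounded from $\cH$ to $W$. Hence the limits of these two operators are invertible, and $\hat H_\pm\in\SA$.
\end{proof}

Define the boundary operators $B_\pm\in\SA$ by
\begin{equation}\label{boundaryop}
B_\pm=Q_{t_\pm}^*A_\pm Q_{t_\pm}\quad\text{if $t_\pm$ is finite},\qquad B_\pm=\hat H_\pm\quad\text{otherwise},
\end{equation}
and put $P_-=\one_{[a_-,\infty)}(B_-)$, $P_+=\one_{(a_+,\infty)}(B_+)$. The operators in Theorem \ref{main1} are the restrictions of $D\colon FE\to\cY$ to the subspaces given by
\begin{align*}
\APS(a_-,a_+)&:\quad P_-\hat u_-=0,\quad(1-P_+)\hat u_+=0,\\
\aAPS(a_-,a_+)&:\quad(1-P_-)\hat u_-=0,\quad P_+\hat u_+=0 .
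\end{align*}
At finite ends the first line reads $\one_{[a_-,\infty)}(A_-)u_{t_-}=0=\one_{(-\infty,a_+]}(A_+)u_{t_+}$, as in \cite{D1,D2}.

If $t_+=\infty$, Lemma \ref{energy} gives $\|\varphi(B_+)\hat u_+\|=\lim_{t\to\infty}\|\varphi(H_t)u_t\|$ for bounded continuous $\varphi$. So the APS condition says that the limiting energy distribution of $u$ is carried by $(a_+,\infty)$. No M{\o}ller operators are needed. If $a_+$ is not in the spectrum of $H_+$, the condition becomes $\one_{(-\infty,a_+]}(H_t)u_t\to0$, which for $N=1$ and $a_+=0$ is the one used in \cite{SW}.

\section{Wave evolution operator}\label{secevol}

\subsection{The derivative of the bounded transform}

Let $\chi(\lambda)=\frac2\pi\arctan\lambda$. For $L\in\SA$ write $\Lambda=(1+L^2)^{1/2}$ and $R_y=(L-iy)^{-1}$. All integrals in $y$ are over $|y|\ge1$. We have
\begin{equation}\label{chi}
\chi(L)=\frac1\pi\int R_y\,dy
\end{equation}
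as a strong limit of symmetric truncations. For $|y|\ge1$ the spectral theorem gives
\begin{equation}\label{square}
\|\Lambda R_y\|\le1,\qquad\|\Lambda^{1/2}R_y\|\le|y|^{-1/2},\qquad\int\|\Lambda^{1/2}R_yu\|^2dy\le2\pi\|u\|^2 .
\end{equation}
For the last estimate use $\lambda^2+y^2\ge\frac12(1+\lambda^2+y^2)$.

We use two consequences of interpolation. First, $W^{1/2}=\operatorname{dom}\Lambda^{1/2}$ does not depend on $L$, and the norms $\|\Lambda^{1/2}\cdot\|$ are locally uniformly equivalent. Second, a symmetric $V\in\bL(W,\cH)$ satisfies $\|\Lambda^{-1/2}V\Lambda^{-1/2}\|\le\|V\Lambda^{-1}\|$. By \eqref{square} and Cauchy--Schwarz, the weak integrals
\[
\delta_L(V)=-\frac1\pi\int R_yVR_y\,dy,\qquad\Theta(Y)=-\frac1\pi\int\Lambda^{1/2}R_yYR_y\Lambda^{1/2}\,dy
\]
therefore define bounded operators, for such $V$ and for all $Y\in\bL(\cH)$. For bounded $Y$ the integral $\delta_L(Y)$ converges in norm. The continuity statement contained in (a) below is due to Lesch \cite{Le}.

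\begin{lem}\label{calculus}
\begin{itemize}
\item[(a)] The map $\chi\colon\SA\to\bL(\cH)$ is $C^1$, with differential $\delta_L$ at $L$.
\item[(b)] $[L,\delta_L(Y)]=[\chi(L),Y]$ for $Y\in\bL(\cH)$.
\item[(c)] For symmetric $V\in\bL(W,\cH)$, the self-adjoint operator $\delta_L(\delta_L(V))$ is bounded from $\cH$ to $W$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $L'=L+V$ be close to $L$, with resolvents $R'_y$. By \eqref{chi} and the resolvent identity,
\[
\chi(L')-\chi(L)-\delta_L(V)=\frac1\pi\int R'_yVR_yVR_y\,dy .
\]
The integrand, tested on $u$ and $v$, is bounded by
\[
\|\Lambda^{-1/2}V\Lambda^{-1/2}\|^2\,\|\Lambda R_y\|\,\|\Lambda^{1/2}R_yu\|\,\|\Lambda^{1/2}R'_{-y}v\| .
\]
By \eqref{square} for $L$ and $L'$, the integral is $O(\|V\|^2)$. The same estimate applies to
\[
R'_yUR'_y-R_yUR_y=-R'_yVR_yUR'_y-R_yUR_yVR'_y
\]
and gives $\|\delta_{L'}(U)-\delta_L(U)\|\le C\|V\|\|U\|$.

(b) Since $LR_y=1+iyR_y$, we have $[L,R_yYR_y]=YR_y-R_yY$. Integrate and use \eqref{chi}.

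(c) Let $Z=V\Lambda^{-1}$ and let $Z_0$ be the bounded extension of $\Lambda^{-1/2}V\Lambda^{-1/2}$. Then $Z_0\Lambda^{-1/2}=\Lambda^{-1/2}Z$ and $\delta_L(V)=\Theta(Z_0)$. The map $\Theta$ commutes with left and right multiplication by $\Lambda^{-1/2}$. Hence
\[
\delta_L(\delta_L(V))=\Lambda^{-1/2}\,\Theta(\Theta(Z_0))\,\Lambda^{-1/2}=\Lambda^{-1}\Theta(\Theta(Z)).
\]
Self-adjointness follows from $R_y^*=R_{-y}$.
\end{proof}

\subsection{Conservation of the spectral splitting}

Let $\cA\subset\bL(\cH)$ be a $C^*$-algebra containing the identity, and $\cJ\subset\cA$ a closed two-sided ideal. If $(L-i)^{-1}\in\cJ$, then $\varphi(L)\in\cJ$ for all $\varphi\in C_0(\R)$.

Let $\cC$ be the norm closure of $\bL(\cH,W)$ in $\bL(\cH)$, and put $\cJ_0=\cJ\cap\cC\cap\cC^*$. The right ideal $\cC$ contains $\varphi(L)$ for every $L\in\SA$ and every bounded Borel function $\varphi$ vanishing at infinity. For $K\in\bL(\cH,W)$, Proposition \ref{evolution}(b) shows that $t\mapsto Q_t^*K$ is Lipschitz in norm. Consequently
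\begin{equation}\label{strict}
Q_t^*K,\quad KQ_t,\quad Q_t^*KQ_t\quad\text{are norm continuous in $t$ for }K\in\cJ_0 .
\end{equation}

\begin{theo}\label{key}
Let $H\colon\bar I\to\SA$ be regular and $F_t=\chi(H_t)$. Suppose that $(H_t-i)^{-1}\in\cJ$ and $F_t,Q_t\in\cA$ for all $t\in I$. Then
\[
\chi(\hat H_t)-\chi(\hat H_s)\in\cJ\qquad\text{for all }s,t\in\bar I .
\]
\end{theo}

\begin{proof}
By Lemma \ref{calculus}(a), $F$ is a regular path in $\bL(\cH)$. By \eqref{product}, $\hat F_t=\chi(\hat H_t)$ satisfies $\|\hat F_t-\hat F_s\|\le|\int_s^t\|\dot F_r\|\,dr|$. So the real function
\[
d(t)=\dist(\hat F_t-F_{t_0},\cJ)
\]
is absolutely continuous, and $d(t_0)=0$. We show that $d'=0$ almost everywhere.

Almost every $s$ is a Lebesgue point of $\dot F$ at which $\dot F_s=\delta_{H_s}(\dot H_s)$. Fix such an $s$ and abbreviate $F=F_s$, $\dot F=\dot F_s$. As a norm limit of difference quotients, $\dot F$ lies in $\cA$. Define
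\[
X=\frac1{2i}\,F\,\delta_{H_s}(\dot F).
\]
The integral defining $\delta_{H_s}(\dot F)$ converges in norm and its integrand lies in $\cJ$. So $X\in\cJ$. By Lemma \ref{calculus}(c), both $X$ and $X^*$ are bounded from $\cH$ to $W$. Thus $[H_r,X]=H_rX-(H_rX^*)^*$ is bounded and norm continuous in $r$.

Put $G_t=1-F_t^2$, so that $\dot G_s=-(F\dot F+\dot FF)$. By Lemma \ref{calculus}(b), $i[H_s,X]=\frac12F[F,\dot F]$. Therefore
\[
K:=\dot F-i[H_s,X]=G_s\dot F-\tfrac12F\dot G_s .
\]
We claim that $K\in\cJ_0$. Since $1-\chi^2\in C_0(\R)$, every $G_t$ lies in $\cJ_0$, and so does the norm limit $\dot G_s$. Every $F_t$ is a self-adjoint element of $\cA$ which is bounded on $W$. So left and right multiplication by $F_t$ preserve $\cJ_0$, and the same follows for $\dot F$. This proves the claim.

Now apply \eqref{product} to $Y_t=F_t+X$. In the weak sense,
\begin{align*}
\hat F_t-\hat F_s={}&Q_s^*XQ_s-Q_t^*XQ_t+\int_s^tQ_r^*KQ_r\,dr\\
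&+\int_s^tQ_r^*\big(\dot F_r-\dot F_s-i[H_r-H_s,X]\big)Q_r\,dr .
\end{align*}
The first line lies in $\cJ$, because by \eqref{strict} its integrand is norm continuous with values in $\cJ$. The second line has norm $o(|t-s|)$, because $s$ is a Lebesgue point and $[H_r,X]$ is continuous. Hence $|d(t)-d(s)|=o(|t-s|)$.

It follows that $d=0$ on $I$. Infinite endpoints are included by Lemmas \ref{energy} and \ref{calculus}(a).
\end{proof}

\subsection{The lapse function}

The evolution is generated by $H_t$, whereas the boundary conditions at finite times use $A_t$. The next lemma compares the two. We apply it with $\ell=\frac12\log N_t\in C^1_b$.

\begin{lem}\label{lapse}
Let $L\in\SA$, and let $\ell=\ell^*\in\cA$ be bounded on $W$ with $[L,\ell]$ bounded on $\cH$. Suppose that the operators $L_s=e^{s\ell}Le^{s\ell}\in\SA$ have resolvents in $\cJ$ for $s\in[0,1]$. Then $\chi(L_s)-\chi(L)$ and $[\chi(L),e^{s\ell}]$ lie in $\cJ$ and map $\cH$ into $W^{1/2}$.
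\end{lem}

\begin{proof}
Let $R_y$ and $\Lambda$ refer to $L_s$, and put $Z=[L_s,\ell]=e^{s\ell}[L,\ell]e^{s\ell}$. Then $\partial_sL_s=2L_s\ell-Z$ and $\ell R_y-R_y\ell=R_yZR_y$. In particular $R_yZR_y\in\cJ$. We obtain
\[
R_y(\partial_sL_s)R_y=2L_sR_y^2\ell+(2L_sR_y-1)R_yZR_y .
\]
Since $\int(\lambda-iy)^{-2}dy=-2(1+\lambda^2)^{-1}$, Lemma \ref{calculus}(a) gives
\[
\partial_s\chi(L_s)=\frac4\pi L_s\Lambda^{-2}\ell-\frac1\pi\int(2L_sR_y-1)R_yZR_y\,dy .
\]
The factor $2L_sR_y-1=1+2iyR_y$ is a unitary in $\cA$ which commutes with $\Lambda$. By \eqref{square}, the integrand is $O(|y|^{-3/2})$ in $\bL(\cH,W^{1/2})$. So $\partial_s\chi(L_s)$ lies in $\cJ$ and is uniformly bounded from $\cH$ to $W^{1/2}$. Integration in $s$ proves the first claim.

The commutator $[L,e^{s\ell}]=\int_0^se^{r\ell}[L,\ell]e^{(s-r)\ell}dr$ is bounded. The second claim follows in the same way from \eqref{chi} and $[R_y,e^{s\ell}]=-R_y[L,e^{s\ell}]R_y$, where $R_y$ now refers to $L$.
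\end{proof}

\section{Galois coverings}\label{secgalois}

\subsection{Relative index and spectral flow}

We recall standard facts, for which we refer to \cite{Ph,BCP}. The $\Gamma$-invariant bounded operators on $\cH$ form a von Neumann algebra $\cN$ with a faithful normal semifinite trace $\Tr$. For projections $P,P'\in\cN$,
\begin{equation}\label{compare}
\ran P\cap\ker P'=0\quad\Longrightarrow\quad\Tr P\le\Tr P' .
\end{equation}
The ideal $\cK$ of $\Gamma$-compact operators is the closed ideal generated by the projections of finite trace. We write $\|\cdot\|_e$ for the norm of $\cN/\cK$. A morphism of Hilbert $\Gamma$-modules is $\Gamma$-Fredholm if it is invertible modulo $\Gamma$-compact operators. The index $\ind_\Gamma T=\dim_\Gamma\ker T-\dim_\Gamma\ker T^*$ is then finite and locally constant in $T$.

If $\|P-P'\|_e<1$, then $P'\colon\ran P\to\ran P'$ is $\Gamma$-Fredholm, with index
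\[
\ind(P:P')=\dim_\Gamma(\ran P\cap\ker P')-\dim_\Gamma(\ran P'\cap\ker P).
\]
This number vanishes if $\|P-P'\|<1$. If three projections have pairwise $\|\cdot\|_e$-distance less than $\frac12$, then $\ind(P:P'')=\ind(P:P')+\ind(P':P'')$.

Let $L_t$ be a path of $\Gamma$-invariant self-adjoint operators with $\Gamma$-compact resolvents, parametrised by a compact interval, such that $\chi(L_t)$ is norm continuous. The projections $P_t=\one_{[\lambda,\infty)}(L_t)$ agree with $\frac12(1+\chi(L_t))$ modulo $\cK$. The spectral flow across $\lambda$ is
\[
\sfl^\lambda_\Gamma(L)=\sum_j\ind(P_{s_j}:P_{s_{j-1}}),\qquad\sfl_\Gamma=\sfl_\Gamma^0,
\]
for any partition $(s_j)$ on whose pieces $P_t$ varies by less than $\frac12$ in $\|\cdot\|_e$. It does not depend on the partition. It is additive, invariant under homotopies with fixed ends, and zero if $P_t$ is norm continuous. If $L_\pm$ are the ends of the path and $\lambda>0$, additivity of the relative index gives
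\begin{equation}\label{level}
\sfl_\Gamma(L)=\sfl^\lambda_\Gamma(L)+\Tr\one_{[0,\lambda)}(L_+)-\Tr\one_{[0,\lambda)}(L_-).
\end{equation}

\subsection{$\Gamma$-compact resolvents}

A $\Gamma$-invariant $L\in\SA$ has $\Gamma$-compact resolvent if and only if $\Tr\one_J(L)<\infty$ for all bounded intervals $J$. If one such $L$ has this property, then all do, because $(L-i)(L'-i)^{-1}\in\cN$. So condition (i) of Theorem \ref{main1} can be tested on any of them.

\begin{lem}\label{finvol}
If $h$ has positive injectivity radius and $\Sigma/\Gamma$ has finite volume, then $A_h$ has $\Gamma$-compact resolvent.
\end{lem}

\begin{proof}
We have $A_h^2=\nabla^*\nabla+\mathcal R$ with $\mathcal R$ bounded. By Kato's inequality, the kernel of $e^{-A_h^2}$ is dominated by $e^{\|\mathcal R\|}$ times the scalar heat kernel at time $1$. The latter is bounded, since the curvature is bounded and the injectivity radius is positive. Integrating over a fundamental domain gives $\Tr e^{-A_h^2}\le C\operatorname{vol}(\Sigma/\Gamma)$. Finally, $\one_{[-r,r]}(A_h)\le e^{r^2}e^{-A_h^2}$.
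\end{proof}

\begin{rem}\label{cusps}
For trivial $\Gamma$, condition (i) says that $A_h$ has discrete spectrum. By \cite{Ba}, this holds for the untwisted operator on a complete hyperbolic manifold of finite volume whose spin structure is non-trivial along every cusp.
\end{rem}

\section{Fredholmness on Galois coverings}\label{secfred}

In this section $\cA=\cN$ and $\cJ=\cK$. Under condition (i), the hypotheses of Theorem \ref{key} and Lemma \ref{lapse} are satisfied.

\subsection{Preparations}

The first lemma is the reduction of \cite{BS1} in our notation.

\begin{lem}\label{reduction}
Let $P_\pm\in\cN$ be any projections. Up to isomorphisms of Hilbert $\Gamma$-modules, the restriction of $D$ to $\{u\in FE\mid P_-\hat u_-=0=(1-P_+)\hat u_+\}$ is the direct sum of an identity and
\[
P_-\colon\ran P_+\to\ran P_- .
\]
\end{lem}

\begin{proof}
The map $S$ in \eqref{duhamel} has the $\Gamma$-invariant right inverse $v\mapsto\varphi(t)Q_tv$, where $\varphi\in C_c(I)$ has integral one. Hence $\cY\cong\ker S\oplus\cH$. By Proposition \ref{cauchy}, an element of the domain is freely determined by the $\ker S$-component of $Du$, by $x=\hat u_-\in\ker P_-$, and by $y=\hat u_+\in\ran P_+$. In these coordinates $D$ is the identity on $\ker S$ plus the map
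\[
(x,y)\mapsto y-x=\big((1-P_-)y-x\big)+P_-y\in\ker P_-\oplus\ran P_- .
\]
Now replace the coordinate $x$ by $(1-P_-)y-x$.
\end{proof}

The second lemma is a version of Sylvester's law of inertia.

\begin{lem}\label{inertia}
Assume (i). Then $\ind(\one_{[0,\infty)}(H_t):\one_{[0,\infty)}(A_t))=0$ and $\dim_\Gamma\ker H_t=\dim_\Gamma\ker A_t$ for all $t\in\bar I$. Moreover $\sfl_\Gamma(H)=\sfl_\Gamma(A)$.
\end{lem}

\begin{proof}
Put $b=N_t^{1/2}$, $P=\one_{[0,\infty)}(A_t)$ and $P'=\one_{[0,\infty)}(H_t)$. Multiplication by $b$ maps $\ker H_t$ isomorphically onto $\ker A_t$. The function $\one_{[0,\infty)}-\frac12(1+\chi)$ is $O(|\lambda|^{-1})$. So by Lemma \ref{lapse}, $P'-P$ and $[P,b^s]$ are $\Gamma$-compact and map $\cH$ into $W^{1/2}$. Hence $Pb^s\colon\ran P'\to\ran P$, $s\in[0,1]$, is a continuous family of $\Gamma$-Fredholm operators, of index $\ind(P':P)$.

Let $u\in\ran P'$ with $Pbu=0$. Then
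\[
bu=(1-P)b(P'-P)u+(1-P)[b,P]u\in W^{1/2},
\]
and so $u\in W^{1/2}$. The quadratic form of $H_t$ at $u$ equals that of $A_t$ at $bu$; this is clear on $W$ and extends to $W^{1/2}$ by continuity. The first value is non-negative, while the second is negative unless $u=0$. So $Pb$ is injective on $\ran P'$, and $\ind(P':P)\le0$. Exchanging $A_t$ with $H_t$ and $b$ with $b^{-1}$ gives the opposite inequality.

For the last claim use the homotopy $N_t^{s/2}A_tN_t^{s/2}$. Along its sides $t=t_\pm$ the spectral projections are constant modulo $\cK$. The spectral flow along each side is therefore the relative index just computed.
\end{proof}

It remains to compare $H$ with $\hat H$. This needs an argument, because $Q_t$ is not norm continuous, it has in general no limit at an infinite end, and the spectrum need not have gaps.

\begin{prop}\label{conjugation}
Assume (i). Then $\Tr\one_J(\hat H_\pm)=\Tr\one_J(H_\pm)$ for every bounded interval $J$, and $\sfl_\Gamma(\hat H)=\sfl_\Gamma(H)$.
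\end{prop}

\begin{proof}
\emph{Step 1: the traces.} It suffices to treat compact $J$, possibly a point. Write $\chi(J)=[c-r,c+r]$ and $J_\varepsilon=[c-r-\varepsilon,c+r+\varepsilon]$. For $t\in I$ close to $t_\pm$, the operator $G=Q_t\chi(\hat H_\pm)Q_t^*$ satisfies $\|G-\chi(H_\pm)\|<\varepsilon$, since both terms are close to $F_t$. Every non-zero $u\in\ran\one_J(H_\pm)$ then obeys $\|(G-c)u\|<(r+\varepsilon)\|u\|$, so it is not in $\ker\one_{J_\varepsilon}(G)$. By \eqref{compare},
\[
\Tr\one_J(H_\pm)\le\Tr\one_{J_\varepsilon}(G)=\Tr\one_{J_\varepsilon}(\chi(\hat H_\pm)).
\]
The right side is finite for small $\varepsilon$ and decreases to $\Tr\one_J(\hat H_\pm)$. The opposite inequality follows by symmetry.

\emph{Step 2: compact time intervals.} Fix $\lambda$ and let $P_t=\one_{[\lambda,\infty)}(H_t)$. Let $[s,t]\subset I$ be so short that $F$ varies by less than $\frac14$ on it. For $r\in[s,t]$ consider the projections $\Pi_r=Q_r^*P_tQ_r$. With $K=2P_t-1-F_t\in\cJ_0$,
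\[
2\Pi_r-1=Q_r^*KQ_r+\hat F_r+Q_r^*(F_t-F_r)Q_r .
\]
The first two terms are norm continuous in $r$, by \eqref{strict} and the continuity of $\hat F$. The third has norm less than $\frac14$. Hence $\|\Pi_r-\Pi_{r'}\|<\frac12$ for $r'$ near $r$. By Theorem \ref{key} we also have $\|\Pi_r-\hat P_s\|_e\le\frac18$. So $\ind(\Pi_r:\hat P_s)$ is locally constant in $r$. Comparing $r=s$ with $r=t$ gives
\[
\ind(P_t:P_s)=\ind(\hat P_t:\hat P_s).
\]
Summing over a partition, we see that $H$ and $\hat H$ have the same flow across $\lambda$ on every compact subinterval of $I$.

\emph{Step 3: the ends.} Since $\cH$ is separable, we can choose $\lambda>0$ which is not an eigenvalue of $H_\pm$ or $\hat H_\pm$. Let $L$ be $H$ or $\hat H$. For $t$ near $t_+$, the flow of $L$ across $\lambda$ on $[t,t_+]$ is
\[
\dim_\Gamma\big(\ran\one_{[\lambda,\infty)}(L_+)\cap\ran\one_{(-\infty,\lambda)}(L_t)\big)-\dim_\Gamma\big(\ran\one_{[\lambda,\infty)}(L_t)\cap\ran\one_{(-\infty,\lambda)}(L_+)\big).
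\]
Given $\varepsilon>0$, we eventually have $\|\chi(L_t)-\chi(L_+)\|<\chi(\lambda+\varepsilon)-\chi(\lambda)$. Comparing the quadratic forms of $\chi(L_t)$ and $\chi(L_+)$ then shows that the first space meets $\ran\one_{[\lambda+\varepsilon,\infty)}(L_+)$ trivially. By \eqref{compare}, its $\Gamma$-dimension is at most $\Tr\one_{[\lambda,\lambda+\varepsilon)}(L_+)$. In the same way, the second dimension is eventually at most $\Tr\one_{(\lambda-\varepsilon,\lambda)}(L_+)$. Both bounds tend to zero with $\varepsilon$. So the flow on $[t,t_+]$ tends to zero as $t\to t_+$, and likewise at $t_-$.

With Step 2 we get $\sfl^\lambda_\Gamma(\hat H)=\sfl^\lambda_\Gamma(H)$ on $\bar I$. Step 1 and \eqref{level} transfer this equality to the level zero.
\end{proof}

\subsection{$\Gamma$-Fredholmness and index of $D_{\APS}$ and $D_{\aAPS}$}

\begin{proof}[Proof of Theorem \ref{main1}]
Assume (i). By Theorem \ref{key}, and by Lemma \ref{lapse} at finite ends, $\chi(B_\pm)-F_{t_0}\in\cK$. Also $P_\pm-\frac12(1+\chi(B_\pm))\in\cK$ for all cuts $a_\pm$. Hence $P_+-P_-\in\cK$. Lemma \ref{reduction}, applied to $P_\pm$ and to $1-P_\pm$, gives (ii) and (iii). The indices are $\ind(P_+:P_-)$ and $\ind(1-P_+:1-P_-)=-\ind(P_+:P_-)$.

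For $a_\pm=0$ we compute
\begin{align*}
\ind(P_+:P_-)+\dim_\Gamma\ker B_+&=\ind\big(\one_{[0,\infty)}(B_+):\one_{[0,\infty)}(B_-)\big)\\
&=\ind\big(\one_{[0,\infty)}(\hat H_+):\one_{[0,\infty)}(\hat H_-)\big)&&\text{(Lemma \ref{inertia})}\\
&=\sfl_\Gamma(\hat H)&&\text{(Theorem \ref{key})}.
\end{align*}
By Proposition \ref{conjugation} and Lemma \ref{inertia}, $\sfl_\Gamma(\hat H)=\sfl_\Gamma(A)$ and $\dim_\Gamma\ker B_+=\dim_\Gamma\ker A_+$. This proves \eqref{indexformula}.

Conversely, assume (ii) and let $a<a'$. By Lemma \ref{reduction}, $P_-$ is $\Gamma$-Fredholm as a map into $\ran P_-$ both from $\ran\one_{(a,\infty)}(B_+)$ and from its submodule $\ran\one_{(a',\infty)}(B_+)$. So the inclusion of this submodule is $\Gamma$-Fredholm, which means $\Tr\one_{(a,a']}(B_+)<\infty$. Since $B_+\in\SA$ is $\Gamma$-invariant, (i) follows. The same argument with complementary projections shows that (iii) implies (i). The last assertion of the theorem is Lemma \ref{finvol}.
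\end{proof}

\begin{rem}
With $B_\pm=\hat H_\pm$ at both ends, this proof uses no geometry. In particular, if $W\hookrightarrow\cH$ is compact and $H\colon\bar I\to\SA$ is regular, then $(\partial_t-iH_t)_{\APS}$ is Fredholm with index $\sfl(H)-\dim\ker H_+$. For compact resolvents, the Fredholm hypothesis in the main theorem of \cite{DR} is thus automatic once the family is $C^1$ in norm.
\end{rem}

\begin{proof}[Proof of Corollary \ref{main2}]
We first show that $\sfl_\Gamma(A)$ depends only on $(g_\pm,\omega_\pm)$. Write $\tau_t=p_to_t$ with $p_t=(h^{-1}g_t)^{-1/2}$. Then $o_t$ is $h$-orthogonal and $o_{t_0}=\mathrm{id}$. So it lifts to a norm continuous path of unitaries $U_t\in\cN$ on spinors, and $A_t=U_t^*A(p_t,\omega_t)U_t$. In the family $U_r^*A(p_t,\omega_t)U_r$, $(r,t)\in\bar I^2$, the spectral projections are norm continuous in $r$. Hence $A_t$ and $A(p_t,\omega_t)$ have the same spectral flow. The latter operator depends continuously on $(g_t,\omega_t)$, and these pairs range over a convex set. Homotopy invariance proves the claim.

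By \eqref{indexformula}, $M$ and $M'$ therefore have the same $\Gamma$-index. The spacetime $M'$ is smooth and temporally compact, and $\Sigma/\Gamma$ is closed. For such spacetimes, the main theorem of \cite{DV} expresses the $\Gamma$-index as the right side of the asserted formula plus a boundary transgression integral. That integral vanishes because $M'$ is a product near its boundary.
\end{proof}

\section{Failure of Fredholmness without absolute continuity}\label{secsharp}

We construct a metric which exchanges positive and negative energies at a sequence of frequencies tending to infinity. Resonances of this type underlie the counterexamples in \cite{CDS} and \cite{DR}. Here a single Cantor measure resonates with all the chosen frequencies, and this keeps the total variation finite.

\begin{proof}[Proof of Theorem \ref{main3}]
\emph{Step 1: the metric.} Put $m_j=4^j$, $k_j=3^{m_j}$ and $Z=\{1\}\cup\bigcup_{j\ge1}\{m_j+1,\dots,m_j+j\}$. Let $\mu$ be the distribution of
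\[
\pi\sum_{m\ge1,\ m\notin Z}d_m3^{-m},
\]
where the digits $d_m$ are independent and uniform in $\{0,1,2\}$. Then $\operatorname{supp}\mu\subset[0,\pi/3]$, and
\begin{equation}\label{resonance}
2k_jt\in2\pi\Z+[0,2\pi3^{-j}]\qquad\text{for }t\in\operatorname{supp}\mu .
\end{equation}
An interval of length $\pi3^{-m}$ has measure at most $3^{1-m+z(m)}$, where $z(m)=\#(Z\cap[1,m])=o(m)$. So the distribution function of $\mu$ is H\"older continuous of every exponent below one.

Let $\mu_l$ be the translate of $\mu$ by $l\pi/2$. These measures have disjoint supports. Define
\[
\theta(t)=\frac\pi8+\frac\pi4\sum_{l=0}^3(-1)^l\mu_l((-\infty,t]),\qquad g_t=\frac{dx_1^2}{\cos^2\theta(t)}+\frac{dx_2^2}{\sin^2\theta(t)}+dx_3^2 .
\]
The function $\theta$ takes values in $[\pi/8,3\pi/8]$ and equals $\pi/8$ near $-1$ and $7$. The measure $\nu=|d\theta|$ has total mass $\pi$. Thus $g_t$ has the stated regularity.

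Take $h$ Euclidean, $E$ trivial and $t_0=-1$. Then $\tau_t=\operatorname{diag}(\cos\theta,\sin\theta,1)$, and $H_t=A_t$ is the Fourier multiplier
\[
A_t(\xi)=\xi_1\cos\theta(t)\,\sigma_1+\xi_2\sin\theta(t)\,\sigma_2+\xi_3\sigma_3,
\]
where the $\sigma_l$ are the Pauli matrices. Solving $\dot u=iA_t(\xi)u$ for each $\xi$ gives unitary multipliers $Q(t,s)$ with all the properties in Proposition \ref{evolution}. The proofs of Proposition \ref{cauchy} and Lemma \ref{reduction} use only these properties and the continuity of $H$, so both apply.

For $\xi\ne0$ let $\Pi(\xi)$ be the positive spectral projection of $A_{-1}(\xi)=A_7(\xi)$, and let $Q(\xi)$ be the symbol of $Q(7,-1)$. The two diagonal entries of a unitary $2\times2$ matrix have equal modulus. So for both APS and aAPS conditions, the reduced operator $T$ of Lemma \ref{reduction} is a multiplier between line bundles, of modulus
\[
m(\xi)=\|\Pi(\xi)Q(\xi)\Pi(\xi)\| .
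\]

\emph{Step 2: the resonant modes.} Let $k=k_j$ and $\xi^{(j)}=(k,k,0)$. Then $A_t(\xi^{(j)})=k\,e^{-i\theta\sigma_3/2}\sigma_1e^{i\theta\sigma_3/2}$. Write a solution of norm one as $u=e^{-i\theta\sigma_3/2}e^{ikt\sigma_1}w$. This substitution maps the eigenspaces of $\sigma_1$ to the corresponding ones of $A_t(\xi^{(j)})$. The chain rule for continuous functions of bounded variation gives
\[
dw=\tfrac i2\sigma_3e^{2ikt\sigma_1}w\,d\theta .
\]
On $\operatorname{supp}\mu_l$ we have $d\theta=(-1)^ld\nu$. There we also have $e^{2ikt\sigma_1}=(-1)^l+O(3^{-j})$, by \eqref{resonance} and because $k$ is odd. Hence $dw=\frac i2\sigma_3w\,d\nu+O(3^{-j})\,d\nu$. Multiplying by $e^{-i\nu([-1,t])\sigma_3/2}$ and integrating yields
\[
w(7)=e^{i\pi\sigma_3/2}w(-1)+O(3^{-j})=i\sigma_3w(-1)+O(3^{-j}).
\]
Since $\sigma_3$ exchanges the eigenspaces of $\sigma_1$, we conclude that $m(\xi^{(j)})=O(3^{-j})$.

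\emph{Step 3: conclusion.} On the torus, with periodic spinors, the frequencies $\xi^{(j)}\in\Z^3$ give an orthonormal sequence on which $T$ tends to zero. So $T$ is not Fredholm there.

On $\R^3$, Duhamel's formula shows that $Q(\xi)$ is globally Lipschitz, and $\Pi(\xi)$ is Lipschitz on $|\xi|\ge1$. So for each $\varepsilon>0$ the set $\{m<\varepsilon\}$ contains infinitely many disjoint balls of one radius. The $\Gamma$-trace of a multiplier projection is proportional to the integral of its rank. Thus $\Tr\one_{[0,\varepsilon)}(|T|)=\infty$ for all $\varepsilon>0$, and $T$ is not $\Gamma$-Fredholm.
\end{proof}

\section{The index in $K$-theory}\label{secK}

\subsection{Roe algebras and spectral sections}

Condition (i) is no longer assumed. Let $\cA$ be the norm closure of the $\Gamma$-invariant bounded operators on $\cH$ of finite propagation. The closure of those which are also locally compact is the Roe algebra $\cJ=C^*(\Sigma)^\Gamma$. The closure of those which commute with $C_0(\Sigma)$ modulo compact operators is $D^*(\Sigma)^\Gamma$. The Roe algebra is an ideal in both $\cA$ and $D^*(\Sigma)^\Gamma$; see \cite{HR,PS}.

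\begin{lem}\label{roe}
We have $Q(t,s)\in\cA$. Every operator $L$ from Lemma \ref{selfadj} satisfies $(L-i)^{-1}\in\cJ$ and $\chi(L)\in D^*(\Sigma)^\Gamma$.
\end{lem}

\begin{proof}
Let $f$ be a bounded real $1$-Lipschitz function and $\lambda>0$. Then $e^{\lambda f}$ preserves $W$, and $\|e^{\lambda f}H_te^{-\lambda f}-H_t\|\le C\lambda$. Gr\"onwall's inequality gives $\|e^{\lambda f}Q(t,s)e^{-\lambda f}\|\le e^{C\lambda|t-s|}$. Apply this to a section $v$ with $f=\min(\dist(\cdot,\operatorname{supp}v),r)$ and $r>C|t-s|$, and let $\lambda\to\infty$. It follows that $Q(t,s)$ has propagation at most $C|t-s|$.

The same argument applies to $e^{isL}$. So $\varphi(L)$ has finite propagation if $\varphi$ is bounded with compactly supported Fourier transform \cite[Chapter 10]{HR}. By convolution, $\chi$ and all functions in $C_0(\R)$ are uniform limits of such functions, with errors in $C_0(\R)$. For $\varphi\in C_0(\R)$ the operator $\varphi(L)$ is locally compact by Rellich's lemma. For $f\in C_c^\infty(\Sigma)$ the commutator $[\chi(L),f]=-\frac1\pi\int R_y[L,f]R_y\,dy$ is compact for the same reason.
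\end{proof}

Hence Theorem \ref{key} and Lemma \ref{lapse} apply. In analogy with \cite{DZ}, a \emph{spectral section} of $A_\pm$ is a projection $\Pi_\pm\in\cA$ with $\Pi_\pm-\frac12(1+\chi(A_\pm))\in\cJ$. At a finite end we allow any spectral section and put $P_\pm=Q_{t_\pm}^*\Pi_\pm Q_{t_\pm}$. At an infinite end we require that $A_\pm$ is invertible and $\Pi_\pm=\one_{(0,\infty)}(A_\pm)$, and we put $P_\pm=\one_{(0,\infty)}(\hat H_\pm)$. In that case $\hat H_\pm$ is invertible too, because $\|\hat H_t^{-1}\|=\|H_t^{-1}\|$ stays bounded as $t\to t_\pm$. For invertible $A_\pm$ the rho class is $\rho(A_\pm)=[\one_{(0,\infty)}(A_\pm)]\in K_0(D^*(\Sigma)^\Gamma)$; for odd $n$ this is the class of \cite{PS}.

By Theorem \ref{key} and Lemma \ref{lapse}, $P_+-P_-\in\cJ$. So the operator $P_-\colon\ran P_+\to\ran P_-$, to which Lemma \ref{reduction} reduces $D$, is invertible modulo $\cJ$. We define $\Ind(D;\Pi_-,\Pi_+)$ to be its index class $[P_+:P_-]\in K_0(\cJ)$. Explicitly, let $\mathcal B=\{(a,b)\in\cA\oplus\cA\mid a-b\in\cJ\}$. The inclusion $a\mapsto(a,0)$ of $\cJ$ into $\mathcal B$ is injective on $K_0$, and $[P_+:P_-]$ is the preimage of $[(P_+,P_-)]-[(P_-,P_-)]$.

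Following Wahl \cite{Wa}, we describe the spectral flow by a loop of unitaries. Let $f$ be a continuous path of self-adjoint elements of $\cA$ with $f^2-f\in\cJ$, whose ends are projections. Then $e^{2\pi if}$ is a loop in $1+\cJ$ based at $1$. Let $\Sf(f)\in K_0(\cJ)$ be the corresponding class under Bott periodicity. It is invariant under homotopies of such paths. By linear interpolation, it depends only on the ends of $f$ and on its image in $\cA/\cJ$. We define $\Sf(A;\Pi_-,\Pi_+)$ by means of the path $\frac12(1+\chi(A_t))$, extended by straight segments to $\Pi_-$ and $\Pi_+$.

\subsection{Equality of index and spectral flow}

\begin{proof}[Proof of Theorem \ref{main4}]
We use the following fact twice. If $f$ is a path of self-adjoint elements of a unital $C^*$-algebra from a projection $p$ to a projection $q$, then $e^{2\pi if}$ is the Bott image of $[q]-[p]$. To see this, deform $f$ linearly into the broken line from $p$ through $0$ to $q$. Applied in $D^*(\Sigma)^\Gamma$, this fact shows that the second assertion of the theorem follows from the first.

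By Lemma \ref{lapse}, $\Sf(A;\Pi_-,\Pi_+)=\Sf(H;\Pi_-,\Pi_+)$. At an infinite end, the positive spectral projections of the invertible operators $N_\pm^{s/2}A_\pm N_\pm^{s/2}$ deform $\Pi_\pm$ into $\one_{(0,\infty)}(H_\pm)$. Near such an end $H_t$ and $\hat H_t$ are invertible, so their positive spectral projections are norm continuous. Moving the end to a large finite time therefore changes neither side of the claimed equality. We may thus assume that $I$ is compact.

Let $f$ be the path defining $\Sf(H;\Pi_-,\Pi_+)$, and extend $Q_t$ constantly along the two straight segments. Then $\hat f=Q^*fQ$ is a norm continuous path from $P_-$ to $P_+$. By Theorem \ref{key} it is constant modulo $\cJ$. The fact above, applied to $(\hat f,P_-)$ in $\mathcal B$, gives $\Sf(\hat f)=[P_+:P_-]$.

It remains to show $\Sf(\hat f)=\Sf(f)$. Put $k=e^{2\pi if}-1$. Over $I$, the operator $k_t$ is a $C_0$-function of $H_t$ and so lies in $\cJ_0$. Along the straight segments $Q$ is constant. By \eqref{strict}, $Q^*k$, $kQ$ and $Q^*kQ$ are norm continuous paths in $\cJ$. Consider
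\[
1+\begin{pmatrix}\cos^2r\;Q^*kQ&\cos r\sin r\;Q^*k\\ \cos r\sin r\;kQ&\sin^2r\;k\end{pmatrix},\qquad0\le r\le\frac\pi2 .
\]
This matrix equals $1+vkv^*$ for the isometry $v=(\cos r\,Q^*,\ \sin r)^{\mathsf T}$, so it is unitary. It is a homotopy of based loops from $e^{2\pi i\hat f}\oplus1$ to $1\oplus e^{2\pi if}$.
\end{proof}

\appendix
\section{Construction of the evolution operator}

\begin{proof}[Proof of Proposition \ref{evolution}]
The operators $H^k_t=H_t(1+H_t^2/k^2)^{-1}$ are bounded, self-adjoint and norm continuous in $t$. Let $Q_k(t,s)$ be the unitary propagator of $iH_t^k$. Put $R_t=(H_t-i)^{-1}$ and $C_t=\dot H_tR_t$. Then $C\in L^1(I;\bL(\cH))$ and $\dot R_t=-R_tC_t$.

Let $V_k(t,s)$ be the propagator of $iH_t^k+C_t$. It is the Dyson series obtained by iterating
\[
V_k(t,s)=Q_k(t,s)+\int_s^tQ_k(t,r)C_rV_k(r,s)\,dr,
\]
so $\|V_k(t,s)\|\le\exp\|C\|_{L^1}$. Since $R_t$ commutes with $H_t^k$, we have $\partial_t(R_tV_k)=iH_t^kR_tV_k$. Therefore
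\begin{equation}\label{intertwine}
Q_k(t,s)R_s=R_tV_k(t,s),
\end{equation}
and the $Q_k(t,s)$ are bounded on $W$, uniformly in $k$, $t$ and $s$.

By the spectral theorem, $\|R_t^*(H_t^k-H_t)R_t\|\le\frac1{2k}$. For $v\in W$ and $u_k=Q_k(t,s)v$ it follows that
\[
\big|\partial_t\|u_k-u_l\|^2\big|\le2\big|\langle(H_t^k-H_t^l)u_l,u_k-u_l\rangle\big|\le C\big(k^{-1}+l^{-1}\big)\|v\|_W^2 .
\]
So $Q_k(t,s)$ converges strongly, locally uniformly in $(t,s)$. The limit $Q$ is a strongly continuous family of isometries which satisfies the composition law, so it is unitary. It inherits the commutation property from the $Q_k$.

By dominated convergence in the Dyson series, $V_k$ converges strongly to a strongly continuous, uniformly bounded family $V$. Then \eqref{intertwine} gives $Q(t,s)R_s=R_tV(t,s)$, which proves (a). Next, $H_t^ku_k=H_t^kR_tV_k(t,s)(H_s-i)v$ converges boundedly to $H_tQ(t,s)v$. Passing to the limit in the integral equation for $u_k$ yields the first equation in (b). The second follows from
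\[
Q(t,s')v-Q(t,s)v=-Q(t,s')\big(Q(s',s)v-v\big).\qedhere
\]
\end{proof}

\end{document}
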